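\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{{\bf C}_{\infty}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\pt}{{\sf p}}
\newcommand{\jq}{j^{\rm qt}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title[The Converse Theorem of Real Multiplication]{The Modular Equation and the Converse Theorem of Real Multiplication in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k=\F_q(T)$ and $k_\infty=\F_q((1/T))$. Demangos and Gendron generated class fields of real quadratic extensions of $k$ with the values of a multivalued function, the quantum modular invariant $\jq$. We prove the converse theorem: an irrational $f\in k_\infty$ is quadratic if and only if all the values of $\jq(f)$ are algebraic, if and only if they are finite in number. There is an analog for fields of every degree. We also find the modular equation of the theory. It is a single polynomial map $\Phi$ of the plane, and every irrational lattice in $k_\infty^2$ defines an orbit of $\Phi$, which is algebraic exactly when the lattice has real multiplication. Up to conjugation these orbits are all the cycles of $\Phi$ off one line, and their fields of definition are the ring class fields of the real quadratic orders. The main step is a characterization of Drinfeld exponentials among entire functions with algebraic coefficients.
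\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines when the quantum modular invariant of a function field takes algebraic values, and finds the algebraic equations behind those values. The results supply two missing parts of the theory of Real Multiplication in positive characteristic.

The model is the theory of Complex Multiplication, which has three parts.
\begin{itemize}
\item[1.] Every lattice $\Z+\omega\Z$ defines an algebraic object, an elliptic curve. Those with complex multiplication are singled out by the modular equations.
\item[2.] When $\omega$ is quadratic, $j(\omega)$ generates a ring class field.
\item[3.] Conversely, by Schneider's theorem \cite{Sch}, if $\omega$ and $j(\omega)$ are both algebraic then $\omega$ is quadratic.
\end{itemize}
Manin \cite{Man} asked for a theory of this kind for real quadratic fields, with the quantum torus $\R/(\Z+\theta\Z)$ in place of the elliptic curve. In characteristic zero there has been major progress on explicit class fields \cite{DK}, \cite{RW}, but a geometric substitute for the elliptic curve is still lacking; see the introduction of \cite{Ya}. In positive characteristic, Demangos and Gendron obtained part 2 \cite{DG3}, \cite{DG4}, \cite{DG6}. Here we obtain parts 1 and 3.

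Let $A=\F_q[T]$, $k=\F_q(T)$ and $k_\infty=\F_q((1/T))$, with $|T|=q$. Let $\C$ be the completion of an algebraic closure of $k_\infty$, and let $\bar k\subset\C$ be the algebraic closure of $k$. For $f\in k_\infty$, the elements $a\in A$ such that $af$ is within $\varepsilon$ of $A$ form an $\F_q$-vector space. One evaluates on this space the formula for the $j$-invariant of a rank two Drinfeld module. The set of limit points as $\varepsilon\to0$ is the quantum modular invariant
\[ \jq(f)\subset k_\infty\cup\{\infty\} \]
of \cite{DG1}, modeled on \cite{CG}. It is known to be finite when $f$ is quadratic \cite{DG2}, and algebraic when $f$ is a quadratic unit \cite{DG3}, \cite{DG6}.

\begin{theoA}
For $f\in k_\infty-k$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is quadratic over $k$.
\item[(b)] $\jq(f)\subset\bar k$ {\rm (}in particular, $\infty$ is not a value{\rm )}.
\item[(c)] $\jq(f)$ is finite.
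\end{itemize}
\end{theoA}

In contrast with Schneider's theorem, and with Yu's analog for Drinfeld modules \cite{Yu}, the argument $f$ is not assumed to be algebraic. Theorem \ref{alldegrees} extends the result to every degree. For a badly approximable vector $(f_1,\dots,f_s)$, the invariant defined by simultaneous approximation is algebraic, or finite, exactly when $1,f_1,\dots,f_s$ is a basis of a field.

The modular equation is the polynomial map
\begin{equation}\label{Phi}
\Phi(\mu,\nu)=(\mu',\nu'),\qquad \mu'=(\mu+\nu-T)^q-\nu+T,\qquad \nu'=\nu^q(\mu')^{q-1}.
\end{equation}
Call an $A$-lattice $L\subset k_\infty^2$ {\it irrational} if it meets the coordinate axes only in $0$. Each projection of $L$ then defines a quantum torus. We say that $L$ has {\it real multiplication} if, after rescaling the axes, it is a rank two $A$-module in a real quadratic field $K$, embedded by the two infinite places. Put $D={\rm diag}(T^{-1},T)$ and $L_f=\{(a,af-b):a,b\in A\}$.

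\begin{theoB}
Each irrational lattice $L$ defines a point $\pt(L)\in(k_\infty^\times)^2$, with $\pt(D^{-1}L)=\Phi(\pt(L))$, and the following hold.
\begin{enumerate}
\item If $f$ is badly approximable, $\jq(f)$ is the set of values of $(\mu^q-\nu)^{q+1}/\mu^{q^2}$ at the points $\pt(L)$, where $L$ runs over the limit points of $D^nL_f$, $n\to+\infty$.
\item $\pt(L)$ is algebraic $\Leftrightarrow$ $\pt(L)$ is periodic under $\Phi$ $\Leftrightarrow$ $L$ has real multiplication.
\item Every periodic point of $\Phi$ in $\C^2$ with $\nu\ne0$ is conjugate over $k$ to such a point.
\item If $L$ has real multiplication, with order $\cO\subset K$, then the field of definition over $K$ of the cycle of $\pt(L)$ is the ring class field $H_{\cO}$.
\end{enumerate}
\end{theoB}

Thus the ring class fields of all real quadratic extensions of $k$ come from iterating one map. Both theorems rest on the following rigidity statement.

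\begin{theoC}
Let $e(z)=z+\alpha_1z^q+\alpha_2z^{q^2}+\cdots$ be an entire function with coefficients in $\bar k$, and not a polynomial. Suppose that $e(z)$ and $e(Tz)$ are algebraically dependent over $\C$. Then
\[ B_1\circ e=B_2\circ e_\phi ,\]
where $B_1,B_2$ are nonzero $\F_q$-linear polynomials over $\bar k$, and $e_\phi$ is the exponential of a Drinfeld $\F_q[\theta]$-module over $\bar k$, for some $\theta\in\bar k$ with $|\theta|>1$.
\end{theoC}

This is an arithmetic statement. If transcendental coefficients are allowed, every irrational lattice without real multiplication gives a counterexample.

We now outline the proofs. The zeros of $e$ form a space which is stable under $T$ up to finite index (\S\ref{secQ}). If it is not commensurable with a Drinfeld lattice, a certain adjoint difference equation has nontrivial Laurent series solutions. Their coefficients are separable because $e$ is entire, and after a twist they have bounded height because $e$ is algebraic. Riemann--Roch then produces a relation which splits the infinite place in the field of multipliers of $e$. A suitable choice of $\theta$ makes this impossible (\S\ref{secR}). In \S\ref{secJ} we show that finitely many consecutive $j$-values determine the exponential up to finite ambiguity, and we pass from limit lattices back to $f$. The map $\Phi$ is derived in \S\ref{secM}, where Theorem A is completed. Its periodic points are treated in \S\ref{secP}.

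The following points locate these results with respect to earlier work.
\begin{itemize}
\item The implications (a) $\Rightarrow$ (b), (c) of Theorem A are essentially due to Demangos and Gendron. Their proof of algebraicity uses the reciprocity law of Drinfeld and Hayes, and so does our identification of class fields. The link between $\jq$ and cut-and-project sets was observed by Pink in characteristic zero; see \cite{GLL}. The converse implications, the map $\Phi$ and Theorem C are, to our knowledge, new.
\item The construction in \S\ref{secM} is in the spirit of Drinfeld's dictionary for commuting operators \cite{Dr2}, \cite{Mu}. Morton \cite{Mo} has generated ring class fields of imaginary quadratic number fields by periodic points of algebraic functions.
\item Several ideas in \S\ref{secR} have antecedents. These are the adjoint of an additive polynomial (see \cite{Po}), Willis's minimization of an index over a commensurability class \cite{Wi}, the use of bounded heights in the Tate conjecture for $t$-motives \cite{Tag}, \cite{Tam}, and de Jong's work on slope filtrations \cite{dJ}. We use none of the theorems of these papers.
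\end{itemize}
We prove nothing about the characteristic zero conjecture of \cite{DG3}.

\section{Quasilattices}\label{secQ}

We identify $\F_q$-linear power series with elements of $\C\{\{\tau\}\}$, where $\tau(z)=z^q$, and write composition as a product. Thus for a scalar $c$, the product $ec$ is the function $e(cz)$. Degrees and constant terms refer to $\tau$.

A {\it discrete space} is an $\F_q$-subspace $\Lambda\subset\C$ meeting every disk in a finite set. Its exponential is
\[ e_\Lambda(z)=z\prod_{0\ne\lambda\in\Lambda}(1-z/\lambda). \]
We use the following standard facts \cite{Go}. The map $\Lambda\mapsto e_\Lambda$ is a bijection onto the entire $\F_q$-linear functions with constant term $1$, and each $e_\Lambda$ is surjective. If $\Lambda'\subset\Lambda$ has codimension $m<\infty$, then $e_\Lambda=Be_{\Lambda'}$ for a polynomial $B$ of degree $m$ with constant term $1$. Two spaces are {\it commensurable} if their intersection has finite codimension in both. If $B_1e_\Lambda=B_2e_{\Lambda'}$ with nonzero polynomials $B_i$, then $e_\Lambda(\Lambda')$ and $e_{\Lambda'}(\Lambda)$ are finite, so $\Lambda$ and $\Lambda'$ are commensurable.

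\begin{defi}
Let $\theta\in\bar k$, $|\theta|>1$. A {\it $\theta$-quasilattice} is an infinite discrete space $\Lambda$ which is commensurable with $\theta\Lambda$.
\end{defi}

Given a $\theta$-quasilattice, write $e=e_\Lambda$ and define $X$, $\Lambda^{(n)}$ and $R_n$ by
\[ X=e\theta e^{-1},\qquad \Lambda^{(n)}=\bigcap_{i=0}^n\theta^{-i}\Lambda,\qquad e=R_n\,e_{\Lambda^{(n)}}. \]
Put $R=R_1$ and $S=XR$.

\begin{lemm}\label{basic}
Let $\Lambda$ be a $\theta$-quasilattice.
\begin{enumerate}
\item $R_n$ generates the right ideal $\{B: X^iB\in\C\{\tau\}\text{ for }0\le i\le n\}$ of $\C\{\tau\}$. In particular $S$ is a polynomial.
\item $\delta:=\deg S-\deg R$ is positive.
\item The $\F_q(\theta)$-span of $\Lambda$ has dimension at most $\deg S$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $X^iR_ne_{\Lambda^{(n)}}=e\theta^i=\theta^ie_{\theta^{-i}\Lambda}$. So for $i\le n$, $X^iR_n$ is a polynomial with kernel $e_{\Lambda^{(n)}}(\theta^{-i}\Lambda)$. These polynomials are separable and have no common nonzero root. Hence $\sum C_iX^iR_n=1$ for some polynomials $C_i$. If all the $X^iB$ are polynomials, so is $R_n^{-1}B=\sum C_iX^iB$.

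(2) Let $N(\rho)$ be the dimension of $\Lambda\cap\{|z|\le\rho\}$. The space $\Lambda^{(1)}$ has codimension $\deg R$ in $\Lambda$ and $\deg S$ in $\theta^{-1}\Lambda$, and every large disk meets all the cosets. Hence $N(|\theta|\rho)=N(\rho)+\delta$ for large $\rho$. Since $\Lambda$ is infinite, $\delta>0$.

(3) Let $\lambda_1,\dots,\lambda_m\in\Lambda$ be independent over $\F_q(\theta)$. The $m(n+1)$ elements $\theta^i\lambda_l$, $i\le n$, are independent over $\F_q$ and have size $O(|\theta|^n)$. They lie in $\Lambda+\theta\Lambda+\dots+\theta^n\Lambda$, in which $\Lambda$ has codimension at most $n\deg R$. So $m(n+1)\le n\delta+n\deg R+O(1)$.
\end{proof}

The next lemma is the essential use of the fact that $e$ is entire.

\begin{lemm}\label{rational}
If $e$ has coefficients in $\bar k$, there is a finite extension $F/k$ containing $\theta$ and the coefficients of $e$, of $S$ and of every $R_n$.
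\end{lemm}

\begin{proof}
By Lemma \ref{basic}(1), $R_n$ is the unique generator with constant term $1$ of an ideal defined in terms of $X$. It is therefore fixed by every automorphism of the abstract field $\C$ which fixes $X$. In particular $R$ and $S$ have coefficients in $\bar k$. Let $F$ be the field they generate over $k$. Then $X=SR^{-1}$ has coefficients in $F$. So does $e$, since $e\theta=Xe$ determines its coefficients recursively. The same invariance now shows that each $R_n$ has coefficients in the perfect closure $F^{\rm perf}$.

Let $\hat F$ be the closure of $F$ in $\C$, a local field. The zeros of $e$ are simple. By Weierstrass preparation, $\Lambda$ is a Galois stable subset of $\hat F^{\rm sep}$, and hence so is $\Lambda^{(n)}$. The product formula shows that $e_{\Lambda^{(n)}}$, and therefore $R_n$, has coefficients in $\hat F$.

Finally $\hat F\cap F^{\rm perf}=F$. Indeed, if $p$ is the characteristic, every nontrivial purely inseparable extension of $F$ contains $F^{1/p}$, whereas a uniformizer has no $p$th root in $\hat F$.
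\end{proof}

\section{Rigidity}\label{secR}

Let $\cP=\bar k\{\tau\}$. Since $\bar k$ is perfect, $\cP$ is Euclidean on both sides. It has a skew field of fractions $\cD\subset\bar k((\tau))$, to which the degree extends. Every finitely generated right $\cP$-submodule of $\cD$ is cyclic, and $\cP/B\cP$ has dimension $\deg B$ as a right $\bar k$-vector space.

\begin{theo}\label{rigidity}
Let $\Lambda$ be a $T$-quasilattice whose exponential $e$ has coefficients in $\bar k$. Then for some $\theta\in\bar k$ with $|\theta|>1$, the set $\cD e$ contains the exponential of a Drinfeld $\F_q[\theta]$-module. In particular $\Lambda$ is commensurable with an $\F_q[\theta]$-module.
\end{theo}

The proof occupies this section. We begin by choosing $\theta$. Consider the field
\[ K=\{b\in\bar k:\ ebe^{-1}\in\cD\}. \]
It contains $k$ by Lemma \ref{rational}, and $b\Lambda$ is commensurable with $\Lambda$ for all $b\in K^\times$. Given $b_1,\dots,b_m\in K$, there is thus a $\lambda\ne0$ with all $b_l\lambda\in\Lambda$. So $[K:k]<\infty$ by Lemma \ref{basic}(3). Let $v$ be the place of $K$ given by $K\subset\C$. By Riemann--Roch there is a $\theta\in K$ whose only pole is $v$, of order prime to $p$. Then $\Lambda$ is a $\theta$-quasilattice, and from now on $X,R_n,R,S,\delta$ refer to $\theta$.

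Let $t$ be an indeterminate, and put $u=1/t$ and $\LL=\F_q((u))$. Make $K$ an $\F_q(t)$-algebra by $t\mapsto\theta$. The extension $K/\F_q(\theta)$ is separable and has one place at infinity, so
\begin{equation}\label{isfield}
\LL\otimes_{\F_q(t)}K\ \text{ is a field.}
\end{equation}
The centralizer of $\theta$ in $\bar k((\tau))$ is $\bar k$. Hence $b\mapsto ebe^{-1}$ identifies $K$ with the centralizer of $X$ in $\cD$.

Let $\mathcal C$ be the set of entire functions in $\cD e$ with constant term $1$. They are exponentials of $\theta$-quasilattices, all with the same $K$ and the same $\delta=\deg X$. Replace $e$ by a member of $\mathcal C$ for which
\[ r:=\deg R \]
is minimal, and let $F$ be as in Lemma \ref{rational}. If $r=0$, then $X=S$ is a polynomial of positive degree and $e\theta=Se$, which is the assertion of the Theorem. {\it We assume $r>0$ and derive a contradiction.}

\begin{lemm}\label{minimal}
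With this choice of $e$, the following hold.
\begin{enumerate}
\item $S\cP\cap R_n\cP=XR_{n+1}\cP$ and $S\cP+R_n\cP=\cP$ for all $n$.
\item Elements of $\cP$ of degree at most $r$ which are independent over $\F_q$ are left independent over $\F_q(X)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Multiplication by $\theta^n$ embeds $\Lambda^{(n)}/\Lambda^{(n+1)}$ in $\Lambda/\Lambda^{(1)}$, so its dimension is at most $r$. It is at least $r$ by minimality, since $e_{\Lambda^{(n)}}\in\mathcal C$. Thus $\deg R_n=nr$. By Lemma \ref{basic}(1), $R_{n+1}\cP=R\cP\cap X^{-1}R_n\cP$, and multiplying by $X$ gives the first formula. The second follows by counting codimensions, because $\deg XR_{n+1}=\deg S+\deg R_n$.

(2) Otherwise there is a relation $\sum_{i=0}^nX^iB_i=0$ with $n\ge1$, $B_i\in\cP$, $\deg B_i\le r$ and $B_0\ne0$. Write $I=\sum_{i=0}^{n-1}X^i\cP=d\cP$. Since $B_0\in XI$, the space
\[ (I+XI)/XI=\cP/(\cP\cap XI) \]
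has dimension at most $r$.

On the other hand, $d$ is a power series in $\tau$, and $d^{-1}\in\cP$ because $1\in I$. We may therefore take $d$ with constant term $1$, and then $e'=d^{-1}e\in\mathcal C$. Let $X'=d^{-1}Xd$, $R'$ and $S'$ be attached to $e'$. Then
\[ (I+XI)/XI\cong(\cP+X'\cP)/X'\cP\cong\cP/(\cP\cap X'\cP)=\cP/S'\cP . \]
This has dimension $\deg R'+\delta>r$, a contradiction.
\end{proof}

We make $\bar k$ a right $\cP$-module by the adjoint action
\[ x\cdot\sum b_i\tau^i=\sum(xb_i)^{1/q^i}. \]
A nonzero $B$ acts surjectively with finite kernel. If $B\in F\{\tau\}$ has degree $m$ and nonzero constant term, then $(x\cdot B)^{q^m}$ is a separable polynomial in $x$ over $F$, of degree $q^m$. The kernel is then an $m$-dimensional subspace of $F^{\rm sep}$.

Let $\cP$ act on $\bar k((u))$ coefficientwise. This action is $\LL$-linear. Define
\[ \Xi=\{\xi\in\bar k((u)):\ \xi\cdot S=t\,\xi\cdot R\}. \]
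Thus $\sum x_iu^i\in\Xi$ if and only if $x_{i+1}\cdot R=x_i\cdot S$ for all $i$.

\begin{lemm}\label{solutions}
The space $\Xi$ has the following properties.
\begin{enumerate}
\item It has an $\LL$-basis $\xi_1,\dots,\xi_r\in\bar k[[u]]$ whose constant terms are independent over $\F_q$.
\item It is contained in $F^{\rm sep}((u))$.
\item Some element of $\Xi$ has infinitely many distinct coefficients.
\end{enumerate}
\end{lemm}

\begin{proof}
The leading coefficient of a solution is killed by $R$. Conversely every $x_0$ killed by $R$ begins a solution, since $R$ acts surjectively. This gives (1), by successive approximation.

Let $\xi=\sum_{i\ge0}x_iu^i\in\Xi$. We claim that $x_n\cdot R_{n+1}=0$, which implies (2). This holds for $n=0$. For $n\ge1$ write $R_{n+1}=RB$. Then
\[ x_n\cdot R_{n+1}=x_{n-1}\cdot SB=x_{n-1}\cdot XR_{n+1}, \]
which vanishes by induction, because $XR_{n+1}\in R_n\cP$.

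If $x_n=0$ and $n\geq 1$, then $x_{n-1}$ is killed by $S$ and by $R_n$, so $x_{n-1}=0$ by Lemma \ref{minimal}(1). Hence $x_n$ determines $(x_0,\dots,x_n)$, and takes $q^{r(n+1)}$ values as $\xi$ varies. So the coefficients of $\xi_1,\dots,\xi_r$ cannot lie in a finite $\F_q$-space. This proves (3).
\end{proof}

Write $\xi^{(i)}$ for the series obtained by raising the coefficients of $\xi$ to the power $q^i$, $i\in\Z$. Call $\chi\in\bar k((u))$ {\it bounded} if there are constants $C_w$, indexed by the places of $F$ and almost all equal to $1$, such that $|x|\le C_w$ for every coefficient $x$ of $\chi$ and every extension $|\cdot|$ of $|\cdot|_w$ to $\bar k$. The bounded series form a ring which contains $\bar k[u]$ and is stable under twisting.

\begin{lemm}\label{algebraize}
Let $\chi\ne0$ and $\chi'$ be bounded, with $\chi'/\chi\in F((u))$. Then $\chi'/\chi$ belongs to the fraction field of $F\otimes_{\F_q}\LL\subset F((u))$.
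\end{lemm}

\begin{proof}
Let $V=H^0(\mathfrak d)\subset F$ be the Riemann--Roch space of a divisor $\mathfrak d$, and let
\[ Y=\{a+b\chi'/\chi:\ a,b\in V\otimes\LL\}\subset F((u)). \]
The leading coefficient of $a+b\chi'/\chi$ is that of $a\chi+b\chi'$ divided by that of $\chi$. By boundedness it lies in $H^0(\mathfrak d+\mathfrak d_0)$, where $\mathfrak d_0$ is effective and independent of $\mathfrak d$.

Now $Y$ is a finite dimensional normed space over the local field $\LL$. So $Y^0=Y\cap F[[u]]$ is free over $\F_q[[u]]$ of rank $\dim_\LL Y$. As $Y^0/uY^0$ embeds in $H^0(\mathfrak d+\mathfrak d_0)$, we get
\[ \dim_\LL Y\le\dim_{\F_q}H^0(\mathfrak d+\mathfrak d_0)<2\dim_{\F_q}V \]
when $\mathfrak d$ is large. Hence $a+b\chi'/\chi=0$ for some $(a,b)\ne(0,0)$, and necessarily $b\ne0$.
\end{proof}

\begin{lemm}\label{relation}
There is a nonzero element of $\LL\otimes_{\F_q}\cP$, of degree at most $r$ in $\tau$, which annihilates $\Xi$.
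\end{lemm}

\begin{proof}
The constant terms of $R$ and $S$ are $1$ and $\theta$. So the equation defining $\Xi$ has the form
\[ (1-\theta u)\xi=\sum_{i=1}^{r+\delta}b_i\,\xi^{(-i)},\qquad b_i\in\bar k[u]. \]
Solving for one coefficient at a time, choose $\omega\in1+u\bar k[[u]]$ with $\omega=(1-\theta u)\omega^{(-1)}$. Then $\omega^{(i)}/\omega^{(i')}\in\bar k[u]$ whenever $i\ge i'$. The series $\chi=\omega\xi_l$ satisfies
\[ \chi=\sum_{i=1}^{r+\delta}b_i'\,\chi^{(-i)},\qquad b_i'=b_i\,\omega^{(-1)}/\omega^{(-i)}\in\bar k[u]. \]
Fix an absolute value on $\bar k$, and let $C\ge1$ bound the coefficients of the $b'_i$. Let $M$ be the largest absolute value among the first $n$ coefficients of $\chi$. If $M>1$, then $M\le CM^{1/q}$. So $M\le C^2$ for every $n$, and $\omega\xi_l$ is bounded.

Consider the matrix $(\xi_l^{(i)})$, $1\le l\le r$, $0\le i\le r$, and let $m_i$ be the minor obtained by deleting column $i$. Then
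\[ \sum_{i=0}^r(-1)^im_i\,\xi^{(i)}=0\qquad\text{for all }\xi\in\Xi. \]
The constant term of $m_r$ is a nonzero Moore determinant, by Lemma \ref{solutions}(1). An element of ${\rm Aut}(\bar k/F)$ acts $\LL$-linearly on $\Xi$, and multiplies all the $m_i$ by its determinant. With Lemma \ref{solutions}(2), this gives $m_i/m_r\in F((u))$. Each $\omega^{(r)}\xi_l^{(i)}$ is bounded, hence so is each $(\omega^{(r)})^rm_i$.

By Lemma \ref{algebraize} we may clear denominators and obtain $\sum c_i\xi^{(i)}=0$ on $\Xi$, with $c_i\in F\otimes\LL$ and $c_r\ne0$. Twisting by $-r$, this reads $\xi\cdot\sum_ic_i^{(-i)}\tau^{r-i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
The subspace $\bar k\otimes\LL\subset\bar k((u))$ consists of the series with finitely many distinct coefficients. Every nonzero $B\in\cP$ acts bijectively on
\[ \mathcal B=\bar k((u))/(\bar k\otimes\LL), \]
so $\mathcal B$ is a right $\cD$-vector space. By Lemma \ref{solutions}(3), some $\xi\in\Xi$ has image $\bar\xi\ne0$ in $\mathcal B$. It satisfies $\bar\xi\cdot X=t\bar\xi$. Letting $t$ act on $\cD$ as left multiplication by $X$, we obtain a map
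\[ \LL\otimes_{\F_q(t)}\cD\longrightarrow\mathcal B,\qquad c\otimes d\longmapsto c\,\bar\xi\cdot d . \]
Its kernel $\mathcal N$ is stable under $\LL$ and under right multiplication by $\cD$, and does not contain $1\otimes1$. The element of Lemma \ref{relation} has nonzero image in $\LL\otimes_{\F_q(t)}\cD$, by Lemma \ref{minimal}(2). Therefore $\mathcal N\ne0$.

Choose $0\ne z=\sum_{l=1}^mc_l\otimes d_l\in\mathcal N$ with $m$ minimal. The $c_l$ are independent over $\F_q(t)$, and we may assume $d_1=1$. The element
\[ tz-zX=\sum_{l\ge2}c_l\otimes(Xd_l-d_lX) \]
of $\mathcal N$ is shorter than $z$, so it vanishes. Hence every $d_l$ commutes with $X$, that is, $z\in\LL\otimes K$. By (\ref{isfield}), $z$ is invertible in $\LL\otimes K$, so $1\otimes1\in\mathcal N$. This contradiction shows that $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Lambda=\ker e$, and let $G(e(z),e(Tz))=0$ with $G$ irreducible. Neither variable divides $G$. Taking $z\in\Lambda$ and then $z\in T^{-1}\Lambda$ shows that $e(T\Lambda)$ and $e(T^{-1}\Lambda)$ are finite. So $\Lambda$ is a $T$-quasilattice, and Theorem \ref{rigidity} applies.
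\end{proof}

\section{The Quantum $j$-Invariant in Every Dimension}\label{secJ}

Write $[i]=T^{q^i}-T$. Let $\Lambda\subset k_\infty$ be a nonzero discrete space, with $e_\Lambda=1+\alpha\tau+\beta\tau^2+\cdots$. The sums $E_m=\sum_{0\ne\lambda\in\Lambda}\lambda^{-m}$ satisfy $E_{q-1}=\alpha$ and $E_{q^2-1}=\beta-\alpha^{q+1}$. The shortest vectors of $\Lambda$ form a single $\F_q^\times$-orbit and dominate $E_{q-1}$, so $\alpha\ne0$. The invariant used in \cite{DG3} is $j(\Lambda)=g^{q+1}/\Delta$, where $g=[1]E_{q-1}$ and $\Delta=[2]E_{q^2-1}+[1]^qE_{q-1}^{q+1}$. A direct computation gives
\begin{equation}\label{jJ}
e_\Lambda Te_\Lambda^{-1}=T+g\tau+\Delta\tau^2+\cdots,\qquad \frac1{j(\Lambda)}=\frac{[2]J(\Lambda)-[1]}{[1]^{q+1}},
\end{equation}
where $J(\Lambda):=\beta/\alpha^{q+1}$. Both $j$ and $J$ depend only on the homothety class of $\Lambda$.

Fix $s\ge1$ and put $W=k_\infty^s$. Let $x$ and $y$ be the two projections of $k_\infty\times W$. A {\it lattice} is the $A$-span of a basis of this space. It is {\it irrational} if $x$ is injective on it and its image under $y$ is dense; for $s=1$ this is the definition of the Introduction. By Pontryagin duality, $y(L)$ is dense if and only if no nonzero linear form on $W$ maps $y(L)$ into $A$. For $n\in\Z$ let
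\[ U_n=\{(y_i)\in W:\ |y_i|\le q^{\lfloor(n+i-1)/s\rfloor}\},\qquad \Lambda_n(L)=\{x(\ell):\ \ell\in L,\ y(\ell)\in U_n\}. \]
Then $\dim U_{n+1}/U_n=1$, $U_{n+s}=TU_n$, and each $\Lambda_n=\Lambda_n(L)$ is an infinite discrete space. If $L$ is irrational, density gives
\begin{equation}\label{indices}
\dim\Lambda_{n+1}/\Lambda_n=1,\qquad \dim\Lambda_{n+s}/T\Lambda_n=\dim L/TL=s+1 .
\end{equation}
In this case $\Lambda_n$ is a $T$-quasilattice.

\begin{defi}
For ${\bf f}\in k_\infty^s$ let $L_{\bf f}=\{(a,af_1-b_1,\dots,af_s-b_s):a,b_i\in A\}$. The {\it quantum modular invariant} $\jq({\bf f})$ is the set of limit points in $k_\infty\cup\{\infty\}$ of the sequence $j(\Lambda_n(L_{\bf f}))$, as $n\to-\infty$.
\end{defi}

For $s=1$ this is the invariant of \cite{DG1}. Let $D(x,y)=(T^{-s}x,Ty)$, so that $\Lambda_n(DL)=T^{-s}\Lambda_{n-s}(L)$. Recall that ${\bf f}$ is {\it badly approximable} if $|a|\max_i|af_i-b_i|^s$ is bounded away from $0$ for $a\ne0$. By Mahler's compactness criterion, this says that $\{D^nL_{\bf f}\}_{n\ge0}$ is relatively compact in the space of lattices (Dani's correspondence \cite{Da}). Let $\Omega({\bf f})$ be the set of limit points of this sequence. It is invariant under $D^{\pm1}$.

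\begin{lemm}\label{limits}
A lattice whose orbit under $D^{\Z}$ is relatively compact is irrational. If ${\bf f}$ is badly approximable, then
\[ \jq({\bf f})=\{j(\Lambda_n(L)):\ L\in\Omega({\bf f}),\ n\in\Z\}, \]
and it is enough to take $0\le n<s$.
\end{lemm}

\begin{proof}
A nonzero vector of $L$ with $x=0$ tends to $0$ under $D^{-n}$. A nonzero form on $W$ mapping $y(L)$ into $A$ gives vectors of the dual lattices of $D^nL$ which tend to $0$. Both contradict relative compactness.

Let $L$ be irrational and let $\gamma_i\to1$ in ${\rm GL}_{s+1}(k_\infty)$. For fixed $\rho$ and large $i$, $\gamma_i$ preserves the box $\{|x|\le\rho\}\times U_n$. So the points of $\Lambda_n(\gamma_iL)$ of size at most $\rho$ converge bijectively to those of $\Lambda_n(L)$. The other points contribute at most $\rho^{-m}$ to $E_m$. Hence $J(\Lambda_n(\gamma_iL))\to J(\Lambda_n(L))$. Since $\Lambda_{n-ms}(L_{\bf f})$ is homothetic to $\Lambda_n(D^mL_{\bf f})$, the formula follows by compactness.
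\end{proof}

\begin{defi}
Let $K\subset k_\infty$ have degree $s+1$ over $k$. A lattice $L$ has {\it real multiplication} by $K$ if the $k$-space $kL$ has a compatible structure of $K$-vector space such that $x$ is $K$-linear and the line $\{y=0\}\subset kL\otimes_kk_\infty$ is $K$-stable.
\end{defi}

Such a $K$ is separable over $k$. Let $v$ be its place given by $K\subset k_\infty$, so that $K\otimes_k k_\infty=\prod_{w\mid\infty}K_w$ with $K_v=k_\infty$. The line $\{y=0\}$ is the $K_v$-component of $k_\infty\times W$, and $W$ is the sum of the other components. Moreover $x$ maps $kL$ isomorphically onto a multiple of $K$. Therefore
\begin{equation}\label{determined}
\text{if $L$ has real multiplication, then $x|_L$ determines the line $\{y=0\}$.}
\end{equation}

We will use the reciprocity law for rank one Drinfeld modules (\cite{Dr1}, \S8, and \cite{Ha}; for the idelic formulation see \cite{Tak}, Theorem 2, and \cite{DG5}). Let $A_v\subset K$ be the ring of elements regular away from $v$, and $\mathbb A^v$ the ring of adeles without $v$-component. Let $K^v$ be the maximal abelian extension of $K$ split completely at $v$, so that ${\rm Gal}(K^v/K)=(\mathbb A^v)^\times/K^\times$.

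\smallskip
\noindent{\bf Reciprocity.} {\it Let $\mathfrak a$ be a fractional ideal of $A_v$. There is a $\pi\in\C^\times$ such that $e_{\pi\mathfrak a}$ has algebraic coefficients, and algebraic values on $\pi K$. If $\sigma\in{\rm Aut}(\bar k/K)$ acts on $K^v$ as the Artin symbol of $\mathfrak s\in(\mathbb A^v)^\times$, there is a $\pi'\in\C^\times$ with
\[ e_{\pi\mathfrak a}^\sigma=e_{\pi'\mathfrak s^{-1}\mathfrak a},\qquad e_{\pi\mathfrak a}(\pi z)^\sigma=e_{\pi'\mathfrak s^{-1}\mathfrak a}(\pi'\mathfrak s^{-1}z)\quad(z\in K/\mathfrak a). \]}

Suppose that an $\F_q$-space $\Lambda\subset K$ contains $\mathfrak a$ with finite index. Then $e_{\pi\Lambda}=Be_{\pi\mathfrak a}$, where the roots of $B$ are the elements of $e_{\pi\mathfrak a}(\pi\Lambda)$. So $e_{\pi\Lambda}$ has algebraic coefficients, and
\begin{equation}\label{recip}
e_{\pi\Lambda}^\sigma=e_{\pi'\mathfrak s^{-1}\Lambda}.
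\end{equation}
Here $\mathfrak s^{-1}\Lambda=K\cap\mathfrak s^{-1}\hat\Lambda$, where $\hat\Lambda$ is the closure of $\Lambda$ in $\mathbb A^v$.

\begin{lemm}\label{RM}
Let $L$ have real multiplication by $K$, and let $\mathcal U=\prod_{w\mid\infty}O_w^\times$ be the compact group of local units, acting on $k_\infty\times W$. Then $D^NL=mL$ for some $N\ge1$ and $m\in\mathcal U$. In particular $L$ is irrational. Moreover $J(\Lambda_n(L))\in K^v$ for all $n$.
\end{lemm}

\begin{proof}
Let $v+\mathfrak d$ be the polar divisor of $T$. The divisor $\mathfrak d-sv$ has degree $0$, so $N(\mathfrak d-sv)={\rm div}(\eta)$ for some $N\ge1$. The element $\eta$ is a unit of the integral closure of $A$, and after passing to a power we have $\eta L=L$. Take $m=D^N\eta$.

Rescale so that $x(L)\subset K$. Then $\Lambda_n(L)$ is the intersection of $K$ with a compact open subgroup of $\mathbb A^v$, so (\ref{recip}) applies to it. Thus $J(\Lambda_n(L))$ is algebraic and fixed by ${\rm Aut}(\bar k/K^v)$. It is separable because it lies in $k_\infty$.
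\end{proof}

We now turn to the converse.

\begin{lemm}\label{module}
Let $L$ be irrational. Suppose that $\Lambda=\Lambda_n(L)$ is commensurable with an $\F_q[\theta]$-module $\Lambda'\subset\C$, where $|\theta|>1$. Then $L$ has real multiplication.
\end{lemm}

\begin{proof}
Identify $kL$ with its image under $x$. We first check that a subspace of finite codimension in $\Lambda$ spans $kL$. If not, it is killed by a nonzero $A$-linear map $L\to A$, which we may write as $cx+\varphi(y)$. On this subspace $x$ is unbounded and $y$ is bounded, so $c=0$. This contradicts the density of $y(L)$.

The $\lambda\in\Lambda$ with $\theta\lambda\in\Lambda$ form a subspace of finite codimension. Hence $\theta\, kL\subset kL$. So $K=k(\theta)$ is a finite extension of $k$ inside $k_\infty$, and $kL$ is a $K$-vector space, of dimension $m$ say. The $\F_q[\theta]$-module $\Lambda'\cap kL$ contains $\Lambda\cap\Lambda'$ with finite index. It therefore spans $kL$, and $y$ is bounded on it. Consequently $\{y(\theta^i\ell)\}_{i\ge0}$ is bounded for every $\ell\in kL\otimes k_\infty$.

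The $K_v$-component of $kL\otimes k_\infty$ has dimension $m$, and $\theta$ acts on it as a scalar of absolute value greater than $1$. So it lies in the line $\{y=0\}$. Hence $m=1$ and this line is $K$-stable.
\end{proof}

\begin{lemm}\label{few}
Let $L$ be irrational, and put $J_i=J(\Lambda_i(L))$. The numbers $J_n,\dots,J_{n+2s+2}$ determine the homothety class of $\Lambda_n(L)$ up to a finite set of possibilities, which depends only on these numbers. If they are algebraic, then $c\Lambda_n(L)$ has an algebraic exponential for some $c\in\C^\times$.
\end{lemm}

\begin{proof}
Renumber so that $n=0$. Rescale the spaces $\Lambda_i$ by a common factor so that their exponentials $e_i=1+\alpha_i\tau+\beta_i\tau^2+\cdots$ have $\alpha_0=1$. By (\ref{indices}),
\[ e_{i+1}=P_ie_i,\qquad e_{i+s}T=Q_ie_i, \]
where $P_i=1+(\alpha_{i+1}-\alpha_i)\tau$ has degree $1$ and $Q_i$ has degree $s+1$. The first relation gives $\beta_{i+1}-\beta_i=(\alpha_{i+1}-\alpha_i)\alpha_i^q$. So $\rho=\alpha_{i+1}/\alpha_i$ satisfies the nontrivial equation
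\[ J_{i+1}\rho^{q+1}-\rho+1-J_i=0. \]
This leaves finitely many possibilities for $P_0,\dots,P_{2s+1}$, all algebraic if the $J_i$ are.

Fix one of them, and regard
\[ Q_{i+1}P_i=P_{i+s}Q_i,\qquad0\le i\le s+1, \]
as algebraic equations for the coefficients of polynomials $Q_0,\dots,Q_{s+2}$ of degree at most $s+1$. The derivative of a $q$th power is zero, so a tangent vector to the solution scheme satisfies $\dot Q_{i+1}P_i=\dot Q_i$. Then $\dot Q_0=\dot Q_{s+2}P_{s+1}\cdots P_0$, and comparing degrees shows that all the $\dot Q_i$ vanish. So there are finitely many solutions, and they are algebraic if the $P_i$ are. Finally
\[ e_0Te_0^{-1}=(P_{s-1}\cdots P_0)^{-1}Q_0 \]
determines the coefficients of $e_0$ recursively.
\end{proof}

\begin{theo}\label{single}
Let $L$ be an irrational lattice. Suppose that $2s+3$ consecutive terms of the sequence $J(\Lambda_n(L))$ are algebraic, or that this sequence takes only finitely many values. Then $L$ has real multiplication.
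\end{theo}

\begin{proof}
In the first case, apply Lemma \ref{few}, Theorem \ref{rigidity} and Lemma \ref{module} in turn. In the second case, Lemma \ref{few} gives $n<n'$ and $\theta$ with $\theta\Lambda_{n'}=\Lambda_n\subsetneq\Lambda_{n'}$. If $|\theta|\le1$, then $\theta$ would map the finite set of points of $\Lambda_{n'}$ in each disk about $0$ injectively to itself, giving $\theta\Lambda_{n'}=\Lambda_{n'}$. So $|\theta|>1$, and Lemma \ref{module} applies.
\end{proof}

\begin{theo}\label{alldegrees}
For ${\bf f}\in k_\infty^s$ the following are equivalent.
\begin{itemize}
\item[(a)] $1,f_1,\dots,f_s$ is a basis of a field extension $K/k$.
\item[(b)] ${\bf f}$ is badly approximable and $\jq({\bf f})\subset\bar k\cup\{\infty\}$.
\item[(c)] ${\bf f}$ is badly approximable and $\jq({\bf f})$ is finite.
\end{itemize}
When they hold, $\jq({\bf f})\subset K^v\cup\{\infty\}$.
\end{theo}

\begin{proof}
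In the coordinates $(a,b_1,\dots,b_s)$ on $L_{\bf f}$, the line $\{y=0\}$ is spanned by $(1,f_1,\dots,f_s)$. We write matrices in blocks with respect to $k_\infty\times W$.

Assume (a). The multiplication table of $K$ makes $k^{s+1}$ a $K$-vector space, whose $K_v$-component is this line. Replace $x$ by the form which agrees with it on this line and vanishes on the other components. We get a lattice $L$ with real multiplication such that $L_{\bf f}=\gamma L$, with $\gamma=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Since $D^n\gamma D^{-n}\to1$, Lemma \ref{RM} shows that ${\bf f}$ is badly approximable and that
\[ \Omega({\bf f})\subset\bigcup_{0\le l<N}\mathcal U D^lL . \]
All these lattices have real multiplication by $K$. For $m\in\mathcal U$, the homothety class of $\Lambda_n(mD^lL)$ depends only on $l$ and $m^{-1}U_n$, and the $\mathcal U$-orbit of $U_n$ is finite. By Lemmas \ref{limits} and \ref{RM}, $\jq({\bf f})$ is a finite subset of $K^v\cup\{\infty\}$.

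Assume (b) or (c). By Lemma \ref{limits} and Theorem \ref{single}, every lattice in $\Omega({\bf f})$ has real multiplication. Choose one, $L$, with $K,N,\mathcal U$ as in Lemma \ref{RM}. There are $n_i\to\infty$ with
\[ D^{n_i}L_{\bf f}=\gamma_iL,\qquad \gamma_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}\longrightarrow1 . \]
Conjugation by $D^l$ multiplies $c_i$ by $T^{(s+1)l}$ and divides $b_i$ by the same factor.

Suppose that all $c_i\ne0$. For large $i$, choose a multiple $l_i\ge0$ of $N$ with $1\le|T^{(s+1)l_i}c_i|<q^{(s+1)N}$. Since $D^{l_i}L\in\mathcal UL$, along a subsequence we have
\[ D^{n_i+l_i}L_{\bf f}\longrightarrow\begin{pmatrix}1&0\\c&1\end{pmatrix}m'L,\qquad c\ne0,\quad m'\in\mathcal U. \]
The limit lies in $\Omega({\bf f})$, so both it and $m'L$ have real multiplication. But the displayed matrix preserves $x$ and moves the line $\{y=0\}$. This contradicts (\ref{determined}).

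Hence some $c_i=0$. Then $\gamma_i^{-1}D^{n_i}$ maps $L_{\bf f}$ onto $L$ and preserves the line $\{y=0\}$. So each $\kappa\in K$ is the eigenvalue, on the eigenvector $(1,f_1,\dots,f_s)$, of a matrix over $k$. Its first row expresses $\kappa$ as a $k$-combination of $1,f_1,\dots,f_s$. As $[K:k]=s+1$, this is (a).
\end{proof}

\section{The Modular Equation}\label{secM}

From now on $s=1$, so $U_n=\{|y|\le q^n\}$. Let $L$ be irrational, and identify it with $x(L)$. Let $\psi_n$ be the scalar multiple of $e_{\Lambda_n}$ such that
\[ \psi_n(\ell)=\text{the coefficient of }T^{n+1}\text{ in }y(\ell),\qquad\ell\in\Lambda_{n+1}. \]

\begin{lemm}\label{psi}
There are unique $\mu_n,\nu_n\in k_\infty^\times$ such that
\begin{align}
\psi_n(z)-\psi_n(z)^q&=\mu_n\psi_{n+1}(z),\label{one}\\
\psi_{n+1}(Tz)&=\psi_n(z)^q+T\psi_{n+1}(z)-\nu_n\psi_{n+1}(z)^q.\label{two}
\end{align}
Let $c\in\C^\times$. If nonzero scalar multiples of the functions $e_{c\Lambda_n}$, $n\ge0$, satisfy equations of this form, then the coefficients are the same $\mu_n,\nu_n$.
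\end{lemm}

\begin{proof}
The function $(1-\tau)\psi_n$ has kernel $\Lambda_{n+1}$, which gives (\ref{one}). By (\ref{indices}), $\psi_{n+1}T=Q\psi_n$ with $\deg Q=2$. For $\ell\in\Lambda_{n+1}$ we have $\psi_{n+1}(T\ell)=\psi_n(\ell)\in\F_q$. So $Q-\tau$ vanishes on $\F_q$, and is right divisible by $1-\tau$. Hence $\psi_{n+1}T-\tau\psi_n=B\psi_{n+1}$ with $\deg B=1$. The constant term of $B$ is $T$, which gives (\ref{two}).

For the last statement, change variable so that $c=1$. Equation (\ref{one}) forces the $n$th function to map $\Lambda_{n+1}$ into $\F_q$, so it is $c_n\psi_n$ with $c_n\in\F_q^\times$. Evaluating (\ref{two}) on $\Lambda_{n+1}$ gives $c_{n+1}=c_n$. A common factor in $\F_q^\times$ does not change the equations.
\end{proof}

\begin{defi}
The {\it moduli point} of $L$ is $\pt(L)=(\mu_0,\nu_0)$.
\end{defi}

Since $\Lambda_n(D^{-1}L)=T\Lambda_{n+1}(L)$, we have $\pt(D^{-n}L)=(\mu_n,\nu_n)$. For any sequence $(\mu_n,\nu_n)$ in $(\C^\times)^2$, put
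\[ \Pi_n=\mu_n^{-1}(1-\tau),\qquad X_{n+1}=T-\nu_n\tau+\tau\Pi_n^{-1}=T+(\mu_n^q-\nu_n)\tau+\mu_n^{q^2}\tau^2+\cdots. \]
Equations (\ref{one}) and (\ref{two}) then read
\begin{equation}\label{system}
\psi_{n+1}=\Pi_n\psi_n,\qquad\psi_{n+1}T=X_{n+1}\psi_{n+1}.
\end{equation}

\begin{lemm}\label{lax}
$X_{n+2}\Pi_{n+1}=\Pi_{n+1}X_{n+1}$ if and only if $(\mu_{n+1},\nu_{n+1})=\Phi(\mu_n,\nu_n)$.
\end{lemm}

\begin{proof}
With $\kappa=\nu_{n+1}\mu_{n+1}^{1-q}$, we have
\begin{align*}
\mu_{n+1}X_{n+2}\Pi_{n+1}&=T+(\mu_{n+1}-T-\kappa)\tau+\kappa\tau^2,\\
\mu_{n+1}\Pi_{n+1}X_{n+1}&=T+(\mu_n^q-T^q-\nu_n)\tau+\nu_n^q\tau^2 .
\end{align*}
Equating coefficients gives (\ref{Phi}).
\end{proof}

\begin{theo}\label{modular}
Let $L$ be irrational, with $\pt(L)=(\mu,\nu)$. Then
\[ \pt(D^{-1}L)=\Phi(\pt(L)),\qquad j(\Lambda_1(L))=\frac{(\mu^q-\nu)^{q+1}}{\mu^{q^2}}\ne\infty . \]
Two irrational lattices have the same moduli point if and only if their chains $(\Lambda_n)_{n\in\Z}$ differ by a homothety.
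\end{theo}

\begin{proof}
The first formula follows from (\ref{system}) and Lemma \ref{lax}. The second follows from (\ref{jJ}) and the expansion of $X_1$, since conjugation by a scalar does not change $g^{q+1}/\Delta$.

Homothetic chains have the same moduli point by Lemma \ref{psi}. Conversely $\pt(L)$ determines $X_1$, hence $\psi_1$ up to a substitution $z\mapsto cz$. It then determines $\psi_n$ for all $n\ge1$, through $\Phi$ and (\ref{one}). The remaining spaces are recovered from $\Lambda_{n-1}=\Lambda_n\cap T^{-1}\Lambda_n$.
\end{proof}

It remains to treat those $f$ which are not badly approximable.

\begin{prop}\label{cusp}
If $f\in k_\infty-k$ is not badly approximable, then $\jq(f)$ contains $\infty$ and the numbers $(T-T^{q^m})^q$ for all $m\ge2$.
\end{prop}

\begin{proof}
There are coprime pairs $(a,b)$ with $|a||af-b|=q^{-d}$ and $d\to\infty$. Fix $m$, and for $d\ge m$ let $\varepsilon=q^m|af-b|\le|a|^{-1}$. Suppose that $|a'f-b'|<\varepsilon$. If $(a',b')$ is proportional to $(a,b)$, it equals $c(a,b)$ with $c$ in the space $A_{<m}$ of polynomials of degree less than $m$, and all such $c$ occur. Otherwise
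\[ 1\le|a'b-ab'|\le\max\{|a'||af-b|,\ |a||a'f-b'|\}, \]
so $|a'|\ge q^d|a|$. Dividing the space of these $a'$ by $a$ and letting $d\to\infty$, we find that $j(A_{<m})\in\jq(f)$. Carlitz's formula for $\prod_{c\in A_{<m}}(z-c)$ (\cite{Go}, Theorem 3.1.5) gives
\[ J(A_{<m})=\frac{[1]\,[m-1]^{q^2}}{[2]\,[m]^q},\qquad\text{hence}\qquad j(A_{<m})=-[m]^q . \]
These values tend to $\infty$, and $\jq(f)$ is closed.
\end{proof}

\begin{note}
Theorems 1 and 2 in the arXiv text of \cite{DG3} state that $|j_\varepsilon(f)|$ is bounded and that $\infty\notin\jq(f)$, for every irrational $f$. Proposition \ref{cusp} shows that this fails when $f$ is not badly approximable. We have not used those statements.
\end{note}

\begin{proof}[Proof of Theorem A]
If $f$ is quadratic, Theorem \ref{alldegrees} shows that $\jq(f)$ is a finite subset of $\bar k\cup\{\infty\}$. The value $\infty$ is excluded by Lemma \ref{limits} and Theorem \ref{modular}. Conversely, by Proposition \ref{cusp}, each of (b) and (c) implies that $f$ is badly approximable. Then $f$ is quadratic by Theorem \ref{alldegrees}.
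\end{proof}

\section{Periodic Points and Generation of Class Fields}\label{secP}

The line $\nu=0$ is invariant under $\Phi$. Off this line, the fixed points are given by $\mu+\nu-T\in\F_q$ and $\mu\nu\in\F_q^\times$, so their coordinates are conjugate quadratic units. The next theorem shows that real multiplication accounts for the points of every period.

\begin{theo}\label{periodic}
Every periodic point of $\Phi$ in $\C^2$ with $\nu\ne0$ is conjugate over $k$ to $\pt(L)$, for some lattice $L$ with real multiplication.
\end{theo}

\begin{proof}
Let $(\mu_n,\nu_n)_{n\in\Z}$ be its orbit, of period $N$. By (\ref{Phi}), no $\nu_n$ and no $\mu_n$ vanishes. Choose an invertible formal series $\psi_0$ with $\psi_0T=X_0\psi_0$, and define $\psi_n$ for $n\in\Z$ by $\psi_{n+1}=\Pi_n\psi_n$. By Lemma \ref{lax}, equations (\ref{one}) and (\ref{two}) hold for all $n$. Eliminating the $q$th powers gives
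\begin{equation}\label{jacobi}
\psi_nT=\psi_{n-1}+(T-\mu_{n-1}-\nu_{n-1})\psi_n+\nu_{n-1}\mu_n\psi_{n+1}.
\end{equation}
By periodicity $\psi_0^{-1}\psi_N$ commutes with $T$, so it is a scalar $\eta$, and $\psi_{n+N}=\psi_n\eta$ for all $n$.

We first show that $\eta$ is a quadratic unit. The $\psi_n$ are left independent over $\C$, because the fraction $\psi_n\psi_0^{-1}$ has degree $n$. Let $M$ be their span, and let $t$ act on $M$ as right multiplication by $T$. By (\ref{jacobi}), the elements $t^i\psi_0,t^i\psi_1$, $0\le i\le m$, span the same space as $\psi_{-m},\dots,\psi_{m+1}$. So $M$ is free of rank two over $\C[t]$.

By (\ref{one}), left multiplication by $\tau$ is an injective semilinear endomorphism of $M$. Right multiplication by $\eta$ is an automorphism commuting with it. Its characteristic polynomial $Z^2-a(t)Z+b$ is therefore fixed by Frobenius, so $a\in\F_q[t]$ and $b\in\F_q^\times$. By Cayley--Hamilton, $\psi_N+b\psi_{-N}=a(t)\psi_0$. Hence $\deg a=N$ and
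\[ \eta^2-a(T)\eta+b=0. \]
This equation has two roots in $k_\infty$, of absolute values $q^{\pm N}$. So $K=k(\eta)$ is real quadratic, and $[K:\F_q(\eta)]=N$. After applying an automorphism of $\C$ over $k$, we may assume that $|\eta|=q^N$.

Next we construct the lattice. The relation $\psi_0\eta=\Pi_{N-1}\cdots\Pi_0\psi_0$ shows that, up to a substitution $z\mapsto cz$, $\psi_0$ is the exponential of a Drinfeld $\F_q[\eta]$-module of rank $N$. So all the $\psi_n$ are entire. Their kernels $\Lambda_n$ form an increasing chain of free $\F_q[\eta]$-modules of rank $N$, with $\eta\Lambda_n=\Lambda_{n-N}$. By (\ref{jacobi}), $T\Lambda_n\subset\Lambda_{n+1}$, and for $\ell\in\Lambda_n$ we have $T\ell\in\Lambda_n$ if and only if $\ell\in\Lambda_{n-1}$.

The union $\Lambda_\infty$ of the chain is a finitely generated $A[\eta]$-module. Its $\F_q(\eta)$-span has dimension $N$ and is stable under $T$, so it is a line over $K$. Rescaling $z$, we may assume that $\Lambda_\infty$ is an $A$-module of rank two in $K$. For $0\ne\ell\in\Lambda_\infty$ put $\|\ell\|=q^n$, where $n$ is least with $\ell\in\Lambda_n$. This is an ultrametric norm, and
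\[ \|T\ell\|=q\|\ell\|,\qquad\|\eta\ell\|=q^{-N}\|\ell\| . \]
It extends to a $k_\infty$-seminorm on $K\otimes k_\infty=k_\infty\times k_\infty$. On the first factor $\eta$ acts as a scalar of absolute value $q^N$, so the seminorm vanishes there. Hence $\|\ell\|=|c\ell'|$ for some $c\in k_\infty^\times$, where $\ell'$ is the conjugate of $\ell$.

The lattice $L=\{(\ell,c\ell'):\ell\in\Lambda_\infty\}$ has real multiplication, and $\Lambda_n(L)=\Lambda_n$. By Lemma \ref{psi}, $\pt(L)=(\mu_0,\nu_0)$.
\end{proof}

\begin{note}
The module $M$ can be formed for every irrational lattice. With the action of $\tau$, it is the affine part of a rank two shtuka with zero at $t=T$ and pole at $t=\infty$. It is the object that takes the place of the elliptic curve.
\end{note}

Let $L$ have real multiplication by $K$, normalized so that $x(L)\subset K$. Let $v'$ be the second infinite place of $K$. Let $\cO=\{\kappa\in K:\kappa L\subset L\}$, and let $\hat{\cO}$ be its profinite completion. The {\it ring class field} $H_{\cO}$ is the abelian extension of $K$ with norm group $K^\times K_v^\times K_{v'}^\times\hat{\cO}^\times$. For the maximal order it is the Hilbert class field considered in \cite{DG3}.

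\begin{theo}\label{classfields}
The point $\pt(L)$ is periodic and algebraic. The field $k(\pt(L))$ is the abelian extension of $K$ with norm group $K^\times K_v^\times O_{v'}^\times\hat{\cO}^\times$, and the Frobenius at $v'$ sends $\pt(L)$ to $\Phi(\pt(L))$. The field of definition over $K$ of the cycle of $\pt(L)$ is $H_{\cO}$.
\end{theo}

\begin{proof}
The unit $\eta$ of Lemma \ref{RM} satisfies $\eta\Lambda_{n+N}=\Lambda_n$, so $\pt(L)$ is periodic by Theorem \ref{modular}. The function $\psi_N$ is an $\F_q^\times$-multiple of $\psi_0\eta$. Comparing constant terms gives $\mu_0\cdots\mu_{N-1}\in\F_q^\times\eta^{-1}$. Hence $k(\pt(L))$ contains $k(\eta)=K$.

Apply reciprocity to an ideal $\mathfrak a\subset\Lambda_0$. The functions $\psi_n\pi^{-1}$, $n\ge0$, have algebraic coefficients. So $\pt(L)$ is algebraic, and it is separable because it lies in $k_\infty^2$. The closure of $\Lambda_n$ in $\mathbb A^v$ is the product of the completion of $L$ and a ball in $K_{v'}$. Thus for an idele $\mathfrak s$, the spaces $\mathfrak s^{-1}\Lambda_n$ form the chain of another lattice $L^{\mathfrak s}$ with real multiplication. Let $\sigma$ correspond to $\mathfrak s$. Applying $\sigma$ to (\ref{one}) and (\ref{two}), and using (\ref{recip}) and Lemma \ref{psi}, we obtain
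\[ \pt(L)^\sigma=\pt(L^{\mathfrak s}). \]

By Theorem \ref{modular}, $\sigma$ fixes $\pt(L)$ if and only if there is a $\kappa\in K^\times$ with $\mathfrak s^{-1}\Lambda_n=\kappa\Lambda_n$ for all $n$. This says that $\kappa\mathfrak s\in O_{v'}^\times\hat{\cO}^\times$, which identifies $k(\pt(L))$.

If $\mathfrak s$ is a uniformizer at $v'$ and $1$ elsewhere, then $\mathfrak s^{-1}\Lambda_n=\Lambda_{n+1}$, so $\pt(L)^\sigma=\Phi(\pt(L))$. It follows that an arbitrary $\sigma$ preserves the cycle if and only if $\mathfrak s\in K^\times K_{v'}^\times\hat{\cO}^\times$, that is, if and only if $\sigma$ fixes $H_{\cO}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The formula for $\pt(D^{-1}L)$ and part (1) follow from Theorem \ref{modular} and Lemma \ref{limits}. Parts (3) and (4) are Theorems \ref{periodic} and \ref{classfields}. These two theorems also show that real multiplication implies periodicity, and that periodicity implies algebraicity. Finally, suppose that $\pt(L)$ is algebraic. Then so are its images under $\Phi$, and hence so is $J(\Lambda_n(L))$ for every $n\ge1$. By Theorem \ref{single}, $L$ has real multiplication.
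\end{proof}

\end{document}
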